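# Cries in wind-tree forests: parallelogram obstacles with diffusion rate arbitrarily close to 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix and Zorich proved that the diffusion rate of a periodic wind-tree billiard can be arbitrarily close to 0, and asked whether it can be arbitrarily close to 1. We show that it can, with one parallelogram per period. For every lattice and every parallelogram with angle $\pi p/q\le\pi/2$, the rate is at least $1-\frac{p}{2q-p}$. For almost every such table it is at least $1-\frac1{2q-p}$. For a Baire-generic parallelogram table, almost every trajectory has upper diffusion rate exactly 1.

## 1. Introduction

Consider the billiard in the plane outside a periodic array of disjoint polygons. Let $\Delta(T)$ be the diameter of a unit-speed trajectory during the time interval $[0,T]$. The table has *diffusion rate* $\delta$ if
$$\lim_{T\to\infty}\frac{\log\Delta(T)}{\log T}=\delta$$
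for almost every initial direction and every starting point whose trajectory avoids the corners.

### Previous results

Delecroix, Hubert and Lelièvre [DHL] proved that $\delta=2/3$ for rectangles aligned with a square lattice.

Delecroix and Zorich [DZ] studied the family $\mathcal B(m)$ of tables with one right-angled obstacle per period, having $4m$ convex corners and horizontal and vertical symmetry. Their main theorem says that almost every table in $\mathcal B(m)$ has rate $(2m)!!/(2m+1)!!$. These numbers decrease from $2/3$ to $0$. Their Question 1 asks whether some periodic wind-tree billiards have rate arbitrarily close to 1, whether there are continuous families of them, and which shapes of obstacle achieve this.

Fougeron [Fou] identified the rate for several generic right-angled obstacles with a Lyapunov exponent of a stratum of quadratic differentials. Numerically it tends to $1/2$ as the number of obstacles grows. Crovisier, Hubert, Lanneau and Pardo [CHLP] realized every number in $[0,1)$ as a rate in the classical model with rational parameters, but only by using exceptional directions, which have measure zero. Superdiffusion in polygonal channels with parallel walls has been observed numerically [SL].

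To my knowledge, no family of polygonal obstacles with nonempty interior was known whose rate in almost every direction tends to 1.

### New results

A *parallelogram table* consists of an angle $\phi\in(0,\pi/2]$, lengths $\ell_1,\ell_2>0$, and a basis $v_1,v_2$ of a lattice $\Lambda\subset\mathbb C$. The obstacles are the $\Lambda$-translates of
$$\Pi=\{s_1\ell_1+s_2\ell_2e^{i\phi}:\ |s_1|,|s_2|\le\tfrac12\},$$
and they must be pairwise disjoint. Up to isometry, this describes any parallelogram repeated along any lattice.

Call the table *free* if the six real numbers $\ell_1,\ell_2,\operatorname{Re}v_1,\operatorname{Im}v_1,\operatorname{Re}v_2,\operatorname{Im}v_2$ are linearly independent over $\overline{\mathbb Q}$. For each $\phi$, almost every table is free.

**Theorem 1.** *Let $\phi=\pi p/q\le\pi/2$, with $p,q$ coprime.*

*(a) Every parallelogram table with angle $\phi$ has a diffusion rate $\delta$, and*
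$$1-\frac{p}{2q-p}\le\delta<1 .$$

*(b) All free tables with angle $\phi$ have the same diffusion rate $\delta_{p/q}$, and*
$$1-\frac1{2q-p}\le\delta_{p/q}<1 .$$

This answers all three parts of Question 1 of [DZ]. In particular:

- Every table with angle $\pi/q$ has rate at least $\frac{2q-2}{2q-1}$. This includes rhombi on $\mathbb Z^2$ with diagonals along the axes, which have the same symmetries as the obstacles of [DZ]. So the rates of tables with one doubly symmetric obstacle have infimum 0, by [DZ], and supremum 1.
- Every rational parallelogram other than a rectangle has rate greater than $2/3$. For the classical wind-tree, the bound in (a) is an equality.
- Every parallelogram table, including the classical wind-tree, is a limit of tables whose rates tend to 1. The obstacles need not be thin.

The value 1 is reached as an upper limit.

**Theorem 2.** *The seven-dimensional space of parallelogram tables contains a dense $G_\delta$ set of tables on which almost every trajectory satisfies*
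$$\limsup_{T\to\infty}\frac{\log\Delta(T)}{\log T}=1\qquad\text{and}\qquad\Delta(T)=o(T).$$

For comparison, we also show that one has to leave the families of [DZ], even if non-generic parameters are allowed. Upper bounds of this kind for Teichmüller curves appear in [CM, §8].

**Proposition 3.** *Every table in $\mathcal B(m)$ has diffusion rate at most $2/3$.*

We do not compute $\delta_{p/q}$ exactly. We also do not decide whether non-symmetric right-angled tables can have rates near 1.

### Method

The unfolding of a rational parallelogram table is a hyperelliptic curve whose 1-form has zeros of high order. Such loci have Lyapunov exponents near 1. This follows from the Harder–Narasimhan filtrations of Yu and Zuo [YZ] and the inequality conjectured by Yu and proved by Eskin, Kontsevich, Möller and Zorich [EKMZ]; see also [CY]. Those results suggested our examples.

We need a bound for one specific cohomology class, over an orbit closure that we do not know. We obtain it on a single Teichmüller disc, from Koebe's theorem and the Luzin–Privalov uniqueness theorem (§4). A first-variation argument and a monodromy argument then show that the bound applies to the displacement classes (§§5–6). The use of the variational formula on eigenforms of an unfolding is inspired by Mirzakhani and Wright [MW]. The Baire argument follows the scheme of [KMS].

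## 2. Background

Let $X=(X,\omega)$ be a translation surface of genus at least 2. Let $\Sigma$ be its set of zeros and $\operatorname{sys}(X)$ the length of its shortest saddle connection.

Write $\langle\alpha,\beta\rangle=\int_X\alpha\wedge\beta$ for the complex-bilinear intersection form, and $\perp$ for orthogonality with respect to it. The Hodge norm $\|\alpha\|_X$ is the $L^2$ norm of the harmonic representative, so $|\langle\alpha,\beta\rangle|\le\|\alpha\|_X\|\beta\|_X$. Let $\mathsf T\subset H^1(X;\mathbb R)$ be the tautological plane, spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$.

For $g\in \mathrm{SL}_2(\mathbb R)$ we identify $H^1(gX)$ with $H^1(X)$. Passing from $X$ to $gX$ changes $\operatorname{sys}$, and the Hodge norm of a fixed class, by a factor at most $\|g\|$. Put
$$X_{t,\theta}=\operatorname{diag}(e^t,e^{-t})\cdot(X,e^{i\theta}\omega).$$
Call a subspace of $H^1(X;\mathbb R)$ *Hodge* if it is preserved by the Hodge star of $gX$ for every $g$.

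Let $\mathcal M$ be the closure of $\mathrm{GL}_2^+(\mathbb R)X$. We use the following known results.

**(A)** [EMM], [W]. The set $\mathcal M$ is an immersed suborbifold. In the period coordinates $H^1(X,\Sigma;\mathbb C)$ it is locally a finite union of linear subspaces defined over a real number field. Its self-intersection locus is a proper closed invariant analytic subset, and hence does not contain $X$.

**(B)** [CE, Theorem 1.1]. For almost every $\theta$, the ray $X_{t,\theta}$ equidistributes with respect to a probability measure with support $\overline{\mathrm{SL}_2(\mathbb R)X}$.

Consequently, if $\mathcal U$ is a nonempty relatively compact open subset of this support, then for almost every $\theta$ there are times $t_n>0$ with
$$X_{t_n,\theta}\in\mathcal U,\qquad t_{n+1}\ge t_n+1,\qquad t_{n+1}/t_n\to1. \tag{1}$$
In particular, for almost every $\theta$,
$$\log\operatorname{sys}(X_{t,\theta})=o(t). \tag{2}$$

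**(C)** [EFW, Theorems 1.1 and 1.2]. On a flat subbundle of $H^1$ not containing $\mathsf T$, the algebraic hull of the Kontsevich–Zorich cocycle is the Zariski closure of monodromy. On the image of the tangent bundle of $\mathcal M$ in $H^1$, it is the full symplectic stabilizer of $\mathsf T$.

Monodromy is semisimple. Therefore, over a finite Galois cover of $\mathcal M$, there is a continuous invariant splitting
$$\mathsf T^\perp=V_0\oplus V_1\oplus\dots\oplus V_n$$
into strongly irreducible subbundles, where $V_0$ may be zero. Here $\mathsf T\oplus V_0$ is the image of the tangent bundle. The bundles $\mathsf T\oplus V_0$ and $V_1,\dots,V_n$ are flat.

**(D)** [CE, Theorem 1.5], [Fou, Lemma 1]. Let $c$ be a nonzero vector in the fibre of $V_i$ at $X$. For almost every $\theta$, the quantity $t^{-1}\log\|c\|_{X_{t,\theta}}$ tends to the top Lyapunov exponent $\lambda(V_i)$. Moreover $\lambda(V_i)<1$, by Forni [For].

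**(E)** [Fi, Theorem 1.2]. The isotypic components of the $\mathrm{SL}_2(\mathbb R)$-cocycle $H^1$ are preserved by the Hodge star.

**Lemma 4.** *(i) For each nonzero $c\in\mathsf T^\perp$ there is a number $\lambda(c)<1$ such that $t^{-1}\log\|c\|_{X_{t,\theta}}\to\lambda(c)$ for almost every $\theta$.*

*(ii) For $s<1$, the set $W_s=\{c\in\mathsf T^\perp:\lambda(c)\le s\}$, where $\lambda(0)=-\infty$, is a Hodge subspace.*

*(iii) There is a flat subbundle $\mathcal W_s$ over $\mathcal M$, depending only on $\mathcal M$ and $s$, whose fibre at $X$ is $W_s$ or $W_s\oplus\mathsf T$.*

*Proof.* The projections onto the $V_i$ are uniformly bounded at the times (1), and $\log\|c\|_{X_{t,\theta}}$ is Lipschitz in $t$. So (D) gives (i), with $\lambda(c)$ the largest $\lambda(V_i)$ for which $c$ has a nonzero component in $V_i$.

Thus $W_s$ is the fibre of $\bigoplus_{\lambda(V_i)\le s}V_i$. Isomorphic cocycles have the same exponents, and $\mathsf T$ has top exponent 1. Hence this bundle descends to $\mathcal M$ and is a sum of isotypic components. By (E) and continuity it is preserved by the Hodge star at every point, which gives (ii).

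The bundle is flat if it does not involve $V_0$. Otherwise it becomes flat after adding $\mathsf T$. This gives (iii). ∎

## 3. From the Hodge norm to displacement

The next lemma is a version of the deviation estimates of Zorich, Forni and [DHL]. We include a proof because we need a true limit, for every starting point.

**Lemma 5.** *Let $\xi$ be a real 1-form on $X$ that is locally the differential of a Lipschitz function, with class $c\in\mathsf T^\perp\setminus\{0\}$. For almost every direction, every unit-speed ray $\gamma$ in that direction avoiding $\Sigma$ satisfies*
$$\lim_{T\to\infty}\frac{\log(1+M(T))}{\log T}=\max(\lambda(c),0),\qquad M(T)=\max_{s\le T}\Big|\int_{\gamma[0,s]}\xi\Big| .$$

*Proof.* Choose $Y\in \mathrm{SL}_2(\mathbb R)X$ with no vertical saddle connection. Every infinite vertical half-leaf of $Y$ is dense. The first-return loops to a horizontal interval span $H_1(Y;\mathbb R)$. So this space is spanned by loops $\beta_1,\dots,\beta_d$ that avoid the zeros, each consisting of an upward vertical segment followed by a horizontal segment.

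We claim that there are $L>0$ and a relatively compact neighbourhood $\mathcal U$ of $Y$ with the following property. On any surface in $\mathcal U$, every regular vertical segment of length $L$ contains, for each $j$, a subsegment that closes up to a loop homologous to $\beta_j$ by a horizontal segment of length at most $L$.

Indeed, on $Y$ and on nearby surfaces, such a loop starts at every point of a small disc $B_j$ around the initial point of $\beta_j$. If the claim failed, arbitrarily long vertical segments on surfaces tending to $Y$ would miss some $B_j$. A limit of them would contain an infinite half-leaf of $Y$ missing $B_j$, a contradiction.

Fix $\theta$ for which (1) and Lemma 4(i) hold. Let $\gamma$ be an upward vertical ray of $X_{0,\theta}$, and write $\|c\|_t=\|c\|_{X_{t,\theta}}$. The constants $C$ below do not depend on $n$ or $T$.

*Lower bound.* On $\mathcal U$, the Hodge norm of a class is comparable to its largest absolute value on the $\beta_j$. The segment $\gamma[0,Le^{t_n}]$ has length $L$ on $X_{t_n,\theta}$. The horizontal closing segments have length at most $Le^{-t_n}$ on $X$. Hence
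$$\|c\|_{t_n}\le C\big(1+M(Le^{t_n})\big).$$
Since $M$ is nondecreasing and $t_{n+1}/t_n\to1$, the lower bound follows.

*Upper bound.* Put $t_0=0$. The surfaces $X_{t_n,\theta}$ lie in a compact set. So they have bounded diameter, and every closed curve $\beta$ on them satisfies $|c(\beta)|\le C\|c\|_{t_n}\operatorname{length}(\beta)$.

Let $N$ be least with $e^{t_N}\ge T$, and let $\alpha_N=\gamma[0,s]$ with $s\le T$. For $n<N$, let $\alpha_n$ be a shortest path on $X_{t_n,\theta}$ with the same endpoints as $\alpha_N$. The loop $\alpha_{n+1}\alpha_n^{-1}$ has length at most $Ce^{t_{n+1}-t_n}$ on $X_{t_n,\theta}$. Therefore
$$\Big|\int_{\alpha_N}\xi\Big|\le C+C\sum_{n<N}e^{t_{n+1}-t_n}\|c\|_{t_n}\le T^{\max(\lambda(c),0)+o(1)} .\qquad∎$$

## 4. A lower bound for the exponent of one class

Fix integers $a,b\ge2$. In this section $X$ has the form
$$y^2=F(u),\qquad\omega=\frac{u^{a-1}\,du}{y}, \tag{3}$$
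where $F$ has degree $2(a+b)$, simple roots, and $F(0)\ne0$. The form $\omega$ has two zeros of order $a-1$ over $u=0$, two zeros of order $b-1$ over $u=\infty$, and no others. The holomorphic 1-forms have the basis
$$\eta_k=\frac{u^{k-1}\,du}{y}=u^{k-a}\omega,\qquad 1\le k<a+b .$$
Rescaling $u$ and $y$, we can arrange $F(0)=1$ without changing $\omega$. This multiplies each $\eta_k$ by a nonzero constant.

**Lemma 6.** *If $F(0)=1$ and $1\le k\le a$, then*
$$\|\eta_k\|_X^2\le C\operatorname{Area}(X)\,\operatorname{sys}(X)^{-2(a-k)/a},$$
*where $C$ depends only on $a$.*

*Proof.* Near the zero $(u,y)=(0,1)$ there is a coordinate $w$ with $\omega=w^{a-1}dw$ and $u=w+O(w^2)$. The open flat balls of radius $\operatorname{sys}(X)/2$ about the zeros are embedded and pairwise disjoint. The ball about $(0,1)$ is
$$\{|w|<R\},\qquad R=(a\operatorname{sys}(X)/2)^{1/a}.$$
The hyperelliptic involution exchanges it with the ball about $(0,-1)$. Hence $u$ is a univalent holomorphic function of $w$ on $|w|<R$.

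By Koebe's growth theorem [Po], $|u|\ge|w|/4$ on this disc, and its image contains $\{|u|<R/4\}$. Thus $|u|\ge R/4$ outside the two balls. Integrating $|u|^{2(k-a)}|\omega|^2$ outside and inside the balls gives
$$\|\eta_k\|^2\le C\big(R^{-2(a-k)}\operatorname{Area}(X)+R^{2k}\big).$$
Each ball has area $\pi R^{2a}/a\le\operatorname{Area}(X)$. So the second term is bounded by a constant times the first. ∎

**The forms along the Teichmüller disc.** For $|\tau|<1$, let $X_\tau$ be the translation surface defined on the same topological surface by $\omega_\tau=\omega+\tau\bar\omega$. The hyperelliptic involution has derivative $-1$ in flat charts, so it stays holomorphic. The Beltrami coefficient $\tau\bar\omega/\omega$ descends to the quotient sphere.

By the Ahlfors–Bers theorem, this sphere has a coordinate $u_\tau$, fixing $0$ and $\infty$, in which the branch points $e_j(\tau)$ are holomorphic in $\tau$. The cone angles do not change, so
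$$\omega_\tau=\kappa(\tau)\,\frac{u_\tau^{a-1}\,du_\tau}{\sqrt{\prod_j(1-u_\tau/e_j(\tau))}} .$$
Comparing periods shows that $\kappa$ is holomorphic and nowhere zero.

Replace $u_\tau$ by $\kappa(\tau)^{1/a}u_\tau$. Then $X_\tau$ has the form (3), with $F_\tau$ holomorphic in $\tau$ and $F_\tau(0)=1$. The corresponding classes
$$\eta_k(\tau)\in H^{1,0}(X_\tau)\subset H^1(X;\mathbb C)$$
are holomorphic functions of $\tau$, and we may take $\eta_k(0)=\eta_k$.

**Proposition 7.** *Let $1\le k<a$ and $c\in\mathsf T^\perp$. If $\langle c,\eta_k\rangle\neq0$, then $\lambda(c)\ge k/a$.*

*Proof.* The function $f(\tau)=\langle c,\eta_k(\tau)\rangle$ is holomorphic in the unit disc, and $f(0)\ne0$. By Lemma 6,
$$|f(\tau)|\le C\,\|c\|_{X_\tau}\operatorname{Area}(X_\tau)^{1/2}\operatorname{sys}(X_\tau)^{-(a-k)/a}. \tag{4}$$

For $\tau=e^{-2i\theta}\tanh t$, the 1-form of $X_{t,\theta}$ is $e^{i\theta}\cosh t\cdot\omega_\tau$. By (2) and Lemma 4(i), along almost every radius we therefore have
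$$\|c\|_{X_\tau}=e^{\lambda(c)t+o(t)},\qquad\operatorname{Area}(X_\tau)^{1/2}=e^{-t+O(1)},\qquad\operatorname{sys}(X_\tau)=e^{-t+o(t)} .$$
Along such a radius, the right side of (4) is $e^{(\lambda(c)-k/a)t+o(t)}$.

The right side of (4) changes by a bounded factor when $\tau$ moves a bounded hyperbolic distance. A Stolz angle lies within bounded hyperbolic distance of its radius. So if $\lambda(c)<k/a$, then $f$ has nontangential limit $0$ at almost every point of the circle.

The Luzin–Privalov theorem [Po, Chapter 6] states that a holomorphic function on the disc with nontangential limit 0 on a set of positive measure vanishes identically. This contradicts $f(0)\neq0$. ∎

**Lemma 8.** *Let $W$ be a Hodge subspace, and let $j+k=2a$ with $1\le j,k<a+b$. If $\eta_j\in W_{\mathbb C}$, then $\langle c,\eta_k\rangle\ne0$ for some $c\in W$.*

*Proof.* Since $W$ is Hodge, we have $H^1=W\oplus W^\perp$, and the projection $\operatorname{pr}$ onto $W_{\mathbb C}$ preserves every $H^{1,0}(X_\tau)$. Two holomorphic forms pair to zero, so
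$$\langle\eta_j(\tau),\operatorname{pr}\eta_k(\tau)\rangle=0\qquad\text{for all }\tau .$$
Suppose $\operatorname{pr}\eta_k=0$. Differentiating at $\tau=0$ and using $\eta_j\in W_{\mathbb C}$ gives
$$0=\langle\eta_j,\operatorname{pr}\eta_k'(0)\rangle=\langle\eta_j,\eta_k'(0)\rangle .$$
But the Ahlfors–Rauch variational formula for the Beltrami differential $\bar\omega/\omega$ gives
$$\langle\eta_j,\eta_k'(0)\rangle=\int_X\eta_j\wedge\frac{\eta_k}{\omega}\,\bar\omega=\int_Xu^{j+k-2a}\,\omega\wedge\bar\omega=\int_X\omega\wedge\bar\omega\neq0 .\qquad∎$$

## 5. The unfolding, and the proof of Theorem 1(a)

Fix a table with angle $\phi=\pi p/q$, and put
$$a=2q-p,\qquad b=q+p .$$
Then $q\ge2$, $a+b=3q$ and $\gcd(a,q)=1$. Let $x=x_1+ix_2$ be the coordinate in the plane.

**The double.** The quotient $S$ of the table by $\Lambda$ is a torus with one hole. Its double $D$ is a closed flat surface of genus 2. It has two cone points of angle $2(2\pi-\phi)=2\pi a/q$ and two of angle $2(\pi+\phi)=2\pi b/q$.

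The three nonzero half-periods lie in the interior of $S$. Indeed, if $v/2\in\Pi$ with $v\in\Lambda$, then $-v/2\in\Pi$. So $\Pi$ meets $\Pi+v$, which forces $v=0$.

Thus $x\mapsto-x$ induces a holomorphic isometric involution of $D$ with six fixed points. This is the hyperelliptic involution, and it exchanges opposite corners. The quotient is a flat sphere with six cone points of angle $\pi$, one of angle $2\pi a/q$ and one of angle $2\pi b/q$. Choose a coordinate $z$ that puts the last two at $0$ and $\infty$.

A flat cone metric on the sphere is determined up to scale by its conformal structure, its cone points and their angles. Hence $D$ and its metric are
$$y^2=P(z),\qquad\Big|\frac{z^{a/q-1}\,dz}{q\,y}\Big|,$$
for some $P$ in
$$\mathcal P=\{P\in\mathbb C[z]:\ \deg P=6,\ P\text{ has simple roots},\ P(0)\ne0\}.$$

**The unfolding.** Setting $z=u^q$ gives a cyclic cover of $D$ on which the metric is $|\omega|$:
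$$X=X_P:\qquad y^2=P(u^q),\qquad\omega=\frac{u^{a-1}\,du}{y}.$$
This surface has the form (3). The deck group is generated by $\sigma(u,y)=(\zeta u,y)$, where $\zeta=e^{2\pi i/q}$.

On the preimage of the interior of the upper sheet of $D$, the holomorphic function $\omega/dx$ has modulus 1, so it is locally constant. The map $\sigma$ multiplies it by the primitive root $\zeta^a$. Hence this preimage consists of $q$ copies of the sheet. The same holds for the lower sheet, with $d\bar x$ in place of $dx$.

So $X$ is the usual unfolding, made of $2q$ copies of $S$. Billiard trajectories lift to straight lines on $X$, and null sets of directions correspond to null sets. Multiplying $P$ by a constant, we assume that $\omega=dx$ on one copy.

**The displacement classes.** For $r\in\mathbb Z/q$, let $H_r\subset H^1(X;\mathbb C)$ be the $\zeta^r$-eigenspace of $\sigma^*$. Then
$$\eta_k\in H_k,\qquad\overline{H_r}=H_{-r},\qquad\langle H_r,H_{r'}\rangle=0\ \text{ unless }r+r'=0 .$$
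The space $H_0=H^1(D;\mathbb C)$ has dimension 4. It is orthogonal to $\mathsf T$, because $a\not\equiv0\pmod q$. Counting the forms $\eta_k$ and $\bar\eta_k$ gives $\dim H_r=6$ for $r\ne0$.

Pull back $dx_1,dx_2$ by $X\to D\to S$, and let $c_1,c_2\in H_0$ be their classes. The integrals of these forms along a lifted trajectory are the coordinates of its displacement in the plane. The classes are linearly independent, because the folding map $D\to S$ is a retraction.

By Lemmas 4 and 5, the table has the diffusion rate
$$\delta=\max(\lambda(c_1),\lambda(c_2),0)<1. \tag{5}$$

The involution exchanging the two sheets of $D$ fixes $c_1$ and $c_2$. It is anticonformal, so it negates $*c_1$ and $*c_2$. Hence $c_1,c_2,*c_1,*c_2$ form a basis of $H_0$. The subspace $W_\delta$ is Hodge and contains $c_1,c_2$, so
$$H_0\subset(W_\delta)_{\mathbb C}. \tag{6}$$

**Conclusion.** By (6), $\eta_{2q}\in(W_\delta)_{\mathbb C}$. Apply Lemma 8 with $j=2q$ and $k=2a-2q=2q-2p$, noting that $1\le k<a$. We obtain $c\in W_\delta$ with $\langle c,\eta_k\rangle\ne0$. By Proposition 7,
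$$\delta\ge\lambda(c)\ge\frac ka=1-\frac p{2q-p}.\qquad∎$$

## 6. Proof of Theorem 1(b)

**Lemma 9.** *If the table is free, then the orbit closure $\mathcal M$ of its unfolding contains $X_Q$ for every $Q\in\mathcal P$.*

*Proof.* Let $E$ be the $\zeta^a$-eigenspace of $\sigma^*$ in $H^1(X,\Sigma;\mathbb C)$. Since $\sigma$ fixes $\Sigma$ pointwise and $\zeta^a\neq1$, we have $E\cong H_a$. So $\dim E=6$.

Let $s_1,\dots,s_6$ be the six real parameters of the table, and vary them slightly with $\phi$ fixed. Every relative cycle on $X$ is a sum of paths joining corners inside copies of $S$. The period of such a path is a root of unity times an integer combination of $\ell_1,e^{i\phi}\ell_2,v_1,v_2$, or the conjugate of such a number. Consequently
$$[\omega]=\sum_{j=1}^6s_j\varepsilon_j,\qquad\varepsilon_j\in H^1(X,\Sigma;\overline{\mathbb Q}),$$
with $\varepsilon_j$ independent of the parameters.

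Since $[\omega]\in E$ for an open set of parameters, each $\varepsilon_j$ lies in $E$. Up to nonzero constants, the linear forms $\ell_1,\ell_2,v_1,\bar v_1,v_2,\bar v_2$ all occur as periods. These forms are independent over $\mathbb C$, so the $\varepsilon_j$ are independent too. They are therefore a basis of $E$.

At a free table, any linear equation over $\overline{\mathbb Q}$ satisfied by $[\omega]$ is satisfied by every $\varepsilon_j$. By (A), $\mathcal M$ contains a neighbourhood of $[\omega]$ in $E$. In particular it contains $X_Q$ for all $Q$ near $P$.

The set $\{Q\in\mathcal P:X_Q\in\mathcal M\}$ is thus a closed analytic subset with nonempty interior. Since $\mathcal P$ is a connected manifold, this set is all of $\mathcal P$. ∎

The next lemma is a standard Picard–Lefschetz argument.

**Lemma 10.** *Every subspace of $H^1(X;\mathbb C)$ invariant under the monodromy of the family $(X_Q)_{Q\in\mathcal P}$ is a sum of some of the $H_r$.*

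*Proof.* The loop $P(e^{2\pi is}z)$, $0\le s\le1$, has monodromy $\sigma^{\pm1}$. So an invariant subspace is the sum of its intersections with the $H_r$. It remains to show that each $H_r$ is irreducible. For this we may take $z^6-1$ as base point.

The branch points in the $u$-plane are then the $6q$-th roots of unity. Let $\gamma_j$, for $j\in\mathbb Z/6q$, be the classes dual to the closed curves over the arcs joining consecutive roots. They span $H^1$. The pairing $\langle\gamma_j,\gamma_{j'}\rangle$ is $\pm1$ if $j-j'=\pm1$, and $0$ otherwise. We number and orient them so that $\sigma^*\gamma_j=\gamma_{j+6}$. The vectors
$$f_i=\sum_{n=0}^{q-1}\zeta^{-rn}\gamma_{i+6n},\qquad1\le i\le6,$$
span $H_r$.

The half-twist exchanging two adjacent roots of $z^6-1$ lifts to the product of the Dehn twists in the $q$ disjoint curves $\gamma_{i+6n}$. By the Picard–Lefschetz formula, it acts on $H_r$ by
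$$v\longmapsto v\pm\langle v,\gamma_i\rangle f_i .$$

A nonzero $v\in H_r$ pairs nontrivially with some $\gamma_j$, and hence with one of $\gamma_1,\dots,\gamma_6$. So a nonzero invariant subspace of $H_r$ contains some $f_i$. Since $\langle f_i,\gamma_{i\pm1}\rangle\ne0$, it contains all six. ∎

Now let the table be free, with rate $\delta$. Let $W$ be the fibre at $X$ of the flat bundle $\mathcal W_\delta$ of Lemma 4. It is Hodge, and $W\cap\mathsf T^\perp=W_\delta$.

By Lemma 9, the family over $\mathcal P$ lies in $\mathcal M$. The $Q$ for which $X_Q$ is a self-intersection point of $\mathcal M$ form a proper complex analytic subset, so paths can be moved off it. Hence $W$ is invariant under the monodromy of this family. By Lemma 10,
$$W_{\mathbb C}=\bigoplus_{r\in I}H_r\qquad\text{for some }I\subset\mathbb Z/q .$$
We have $I=-I$ because $W$ is real, and $0\in I$ by (6).

**The set $I$ contains $a-1$.** Given $r\in I$, choose $j\equiv r$ with $q\le j<2q$, and put $k=2a-j$. Then $1\le k<3q$. By Lemma 8, $\eta_k$ pairs nontrivially with $W$. So $-k\in I$, that is, $r-2a\in I$.

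It follows that $I$ contains all multiples of $2a$. Since $\gcd(a,q)=1$, it contains all multiples of 2. If $q$ is odd, this is all of $\mathbb Z/q$. If $q$ is even, then $a-1$ is even. In both cases $a-1\in I$.

**The bound.** We now know that $\eta_{a-1}\in W_{\mathbb C}$. This form is orthogonal to $\omega$, because both are holomorphic. It is orthogonal to $\bar\omega\in H_{-a}$, because $(a-1)-a\not\equiv0\pmod q$. Hence
$$c=\operatorname{Re}\eta_{a-1}\in W\cap\mathsf T^\perp=W_\delta .$$
Since $\langle c,\eta_{a-1}\rangle=\frac12\int\bar\eta_{a-1}\wedge\eta_{a-1}\ne0$, Proposition 7 gives
$$\delta\ge\lambda(c)\ge\frac{a-1}a=1-\frac1{2q-p}.$$

**Independence of the table.** Let $X'$ be the unfolding of another free table with the same angle, and let $\delta'$ be its rate. By Lemma 9, each of $X$ and $X'$ lies in the orbit closure of the other, so their orbit closures coincide.

The flat bundle $\mathcal W_\delta$ contains $H_0$ at $X$, after complexification. By parallel transport along a path in $\mathcal P$, it also contains $H_0$ at $X'$. Lemma 4(iii) and (5), applied to $X'$, give $\delta'\le\delta$. By symmetry, $\delta'=\delta$. ∎

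## 7. Proof of Theorem 2

The tables with $\phi<\pi/2$ form an open subset of $\mathbb R^7$, dense in the space of all tables. We work in this subset.

For a table $\mathcal T$, use the basis $v_1,v_2$ to regard initial conditions modulo $\Lambda$ as points of $(\mathbb R/\mathbb Z)^2\times S^1$. Let $\mu_{\mathcal T}$ be the normalized Liouville measure. Let $A_n(\mathcal T,T)$ be the set of initial conditions in the interior of the table whose trajectory avoids the corners during $[0,T]$ and satisfies
$$T^{1-1/n}<\Delta(T)<T/n .$$

Such a trajectory segment has finitely many collisions, all transverse and in the interiors of sides. It therefore varies continuously with the table and the initial condition. So membership in $A_n(\mathcal T,T)$ is an open condition in both jointly. By Fatou's lemma, $\mathcal T\mapsto\mu_{\mathcal T}(A_n(\mathcal T,T))$ is lower semicontinuous. Hence
$$G_n=\{\mathcal T:\ \mu_{\mathcal T}(A_n(\mathcal T,T))>1-2^{-n}\text{ for some }T>n\}$$
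is open.

The set $G_n$ contains every table with diffusion rate in $(1-\frac1n,1)$. By Theorem 1(b), it contains all free tables with $2q-p>n$, and these are dense. So $\bigcap_nG_n$ is a dense $G_\delta$ set.

For $\mathcal T$ in this intersection, choose corresponding times $T_n>n$. By the Borel–Cantelli lemma, almost every initial condition lies in $A_n(\mathcal T,T_n)$ for all large $n$. Since $\Delta(T)\le T$, the upper limit of $\log\Delta(T)/\log T$ is 1.

By Birkhoff's theorem applied to the velocity, $(x(T)-x(0))/T$ converges almost everywhere. The limit is 0, because $\Delta(T_n)<T_n/n$. Hence $\Delta(T)=o(T)$. ∎

## 8. Proof of Proposition 3

By symmetry it suffices to treat the horizontal displacement. As in [DZ], we reduce to genus one.

Fold the table along its horizontal axes of symmetry and divide by the horizontal period. The result is a right-angled annulus. Its double is a torus $E$ carrying a quadratic differential, with a simple zero at each convex corner of the folded obstacle.

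Let $(X,\omega)$ be the orienting double cover of $E$. The form $dx_1$ gives a nonzero class $c\in H^1(E;\mathbb R)\subset\mathsf T^\perp$, which measures horizontal displacement. By Lemma 5 it is enough to show that $\lambda(c)\le2/3$.

Deform by $\omega_\tau=\omega+\tau\bar\omega$, which gives a holomorphic family of tori $E_\tau$. Near one chosen simple zero write $\omega_\tau^2=w\,dw^2$. Let $\eta(\tau)$ be the holomorphic 1-form on $E_\tau$ with $\eta(\tau)=(1+O(w))\,dw$. This determines $\eta(\tau)$ up to a cube root of unity, and a continuous choice is holomorphic in $\tau$.

The coordinate $w$ covers an embedded disc of radius $(\frac34\operatorname{sys}(X_\tau))^{2/3}$. The mean value inequality on this disc gives
$$\|\eta(\tau)\|\ge C^{-1}\operatorname{sys}(X_\tau)^{2/3}.$$

In genus one, $c$ is the real part of a multiple of $\eta(\tau)$. So the modulus of $f(\tau)=\langle c,\eta(\tau)\rangle$ is a fixed positive constant times $\|c\|_{X_\tau}\|\eta(\tau)\|$. In particular $f$ has no zeros, and
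$$|1/f(\tau)|\le C\,\|c\|_{X_\tau}^{-1}\operatorname{sys}(X_\tau)^{-2/3}.$$

As in the proof of Proposition 7, the right side is $e^{(2/3-\lambda(c))t+o(t)}$ in Stolz angles at almost every boundary point. If $\lambda(c)>2/3$, the Luzin–Privalov theorem gives $1/f\equiv0$, which is impossible. ∎
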